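# Low energy excitations of vector spin glasses below the de Almeida–Thouless point

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the linear excitations of the fully connected $m$-component spin glass in a Gaussian random field. The minima we consider are those reached by any minimisation protocol that is rotation covariant and self-averaging. We prove that throughout the spin glass phase these minima are marginally stable: the replicon vanishes, the spin glass susceptibility is infinite and the soft modes are delocalised. For $m\ge3$ their integrated spectral density lies between multiples of $\lambda^{7/4}$ and $\lambda^{3/2}$. For all sufficiently large $m$ it is asymptotic to a multiple of $\lambda^{3/2}$, which is the conjectured $\omega^2$ law. In the paramagnetic phase the same argument forces the cavity solution. The delocalisation transition therefore occurs at the same field for every such protocol.

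## Introduction

Bray and Moore counted the metastable states of the fully connected vector spin glass and found the typical ones to be marginally stable [3]. Sharma and Young showed that a random field of strength $H$ produces a zero temperature de Almeida–Thouless point at $H_c=1/\sqrt{m(m-2)}$ [4]. Sharma, Yeo and Moore then examined numerically the minima obtained by a quench [5].

Franz, Nicoletti, Parisi and Ricci-Tersenghi [2] and Nicoletti's thesis [1] computed the excitation spectrum for $H\ge H_c$ with the cavity method. Above $H_c$ they found a pseudo-gap $\rho(\lambda)\propto\lambda^{m-1}$. The softest modes condense on a few spins, as in the deformed Wigner matrices of Lee and Schnelli [6], and the condensate disappears at $H_c$. Below $H_c$ the cavity computation fails. On the basis of simulations and of the expected divergence of the spin glass susceptibility, they conjectured a square-root edge with delocalised modes in the whole phase.

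This is an instance of the belief that glassy dynamics ends in marginal states [7]. The closest rigorous result is due to Huang and Sellke [8]. They proved that low degree algorithms do not find gapped states of the Ising SK model, and that Langevin dynamics does not find strictly convex wells of spherical models. Both theorems concern zero field. Sellke related the marginality of spherical ground states to full replica symmetry breaking [9]. For vector spins, excluding a gap does not answer the question, since the Hessian is gapless in both phases. One has to control the shape of the edge.

Here we prove marginality and delocalisation for every $m\ge2$ and every $H<H_c$, with power-law bounds on the edge. For large $m$ we obtain the exact exponent. The proof uses neither the cavity method nor the replica trick. We run the protocol on correlated samples, an idea taken from [8,10], and count the resulting minima by a Kac–Rice computation in the manner of [3]. Approximate stationary points of spherical models were counted in [11]. The new ingredient is an inequality which turns this count into constraints on the distribution of cavity fields at every small scale.

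Section 1 defines the model and states the result. Section 2 derives the inequality and Section 3 applies it to the cavity fields. Section 4 deduces the properties of the excitations. Three technical arguments are given in the appendices.

## 1. The model

The spins $S_1,\dots,S_N$ are unit vectors in $\mathbb R^m$, $m\ge2$, with energy
$$\mathcal H=-\frac12\sum_{i,j}J_{ij}\,S_i\cdot S_j-\sum_i b_i\cdot S_i .$$
The symmetric matrix $J$ has independent centred Gaussian entries of variance $(1+\delta_{ij})/N$. Its diagonal only adds a constant to $\mathcal H$. The components of the $b_i$ are independent centred Gaussians of variance $H^2\ge0$. We put $\theta=1-1/m$, and $H_c=\infty$ when $m=2$.

Let
$$f_i=\sum_jJ_{ij}S_j+b_i,\qquad \mu_i=f_i\cdot S_i,\qquad P_i=I-S_iS_i^{\mathsf T}.$$
The gradient is $-P_if_i$. The Hessian, acting on the $(m-1)N$ transverse directions, is
$$M_{ij}=P_i(\mu_i\delta_{ij}-J_{ij})P_j. \tag{1}$$
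We use freely that $\|J\|\le3$ and $\sum_i|f_i|^2\le CN$ outside an event of exponentially small probability.

### 1.1 Inherent structures

A *protocol* is a measurable map $S=S_N(\mathbf x)$ of $\mathbf x=(J,b,\omega)$. Here $\omega$ is an array of independent standard Gaussian vectors of $\mathbb R^m$, which supplies the initial condition and any noise. From independent copies $\mathbf x_0,\mathbf x_1,\dots$ and $t\in[0,1]$ we form the replicas
$$S^a=S_N\big(\sqrt{1-t}\,\mathbf x_0+\sqrt t\,\mathbf x_a\big),\qquad a=1,2,\dots$$
Each has its own couplings $J^a$, external fields $b^a$ and local fields $f^a$.

We call the output a *reachable minimum* if the following hold as $N\to\infty$.

- **(A1) Covariance.** Applying one element of $O(m)$ to all vectors of $b$ and $\omega$ applies it to all spins.
- **(A2) Self-averaging.** For bounded continuous $F$, the variance of $N^{-1}\sum_iF(S_i^1,f_i^1,S_i^2)$ tends to zero, uniformly in $t$.
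- **(A3) Minimality.** In probability, $N^{-1}\sum_i|P_if_i|\to0$, and for every $\epsilon>0$ the Hessian has $o(N)$ eigenvalues below $-\epsilon$.

Exact local minima satisfy (A3). Condition (A2) holds for any protocol with Lipschitz constant $o(\sqrt N)$ in the underlying standard Gaussian variables. It also holds for parallel iterations of any continuous single-spin rule, when the number of steps diverges slowly enough. Appendix C proves this and constructs a noisy descent satisfying all three conditions for every $m$ and $H$.

By tightness and (A2), we may pass to a subsequence along which the empirical law of the $\mu_i$ converges in probability to a deterministic $\nu$ with finite variance. By (A1), the limiting law of $(S_i,\mu_i)$ is the uniform measure times $\nu$. All statements below refer to any such subsequence.

### 1.2 The Hessian

Let $\rho$ be the free convolution of $\nu$ with the semicircle law of variance $\theta$. It is defined by
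$$G(z)=\theta\int\frac{\rho(d\lambda)}{\lambda-z}=\theta\int\frac{\nu(d\mu)}{\mu-u(z)},\qquad u(z)=z+G(z). \tag{2}$$
Let $\rho_\mu$ be the probability measure with Stieltjes transform $1/(\mu-u(z))$.

**Lemma 1.** *Let $(S_i,\mu_i)$ be any random configuration, with arbitrary dependence on $J$, whose empirical law tends in probability to the uniform measure times $\nu$. Define $M$ by (1). For continuous $F$ vanishing at infinity,*
$$\frac1N\sum_i\Big|\frac{\operatorname{tr}F(M)_{ii}}{m-1}-\int F\,d\rho_{\mu_i}\Big|\to0$$
*in probability. In particular the spectral distribution of $M$ tends to $\rho$.*

The proof is in Appendix A. We also use the following results of Biane [13].

- The function $u$ extends continuously to $\mathbb R$, where $\operatorname{Re}u$ is an increasing homeomorphism.
- The measure $\rho$ has density $\operatorname{Im}u(\lambda)/(\pi\theta)$.
- One has $\theta\int|\mu-u(\lambda)|^{-2}d\nu\le1$, with equality where $\rho(\lambda)>0$.

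By (A3), $\rho$ vanishes on the negative axis. Hence $u$ maps $(-\infty,0]$ onto $(-\infty,\chi]$, where $\chi=G(0)$. The last bound shows that every interval of length $2\epsilon$ centred in $(-\infty,\chi]$ has $\nu$-mass at most $\epsilon^2/\theta$. Thus $\mu>\chi$ almost surely.

We define the *cavity field* $h=\mu-\chi>0$ and write $\langle\cdot\rangle$ for its average. Then
$$\chi=\theta\langle h^{-1}\rangle,\qquad \Lambda:=1-\theta\langle h^{-2}\rangle\ge0. \tag{3}$$
The number $\Lambda$ is the *replicon*.

For $y>0$ write $u(-y)=\chi-x$ and $A=\theta\langle(h+x)^{-2}\rangle$. Equation (2) and its first two derivatives give
$$y=\Lambda x+\theta x^2\Big\langle\frac1{h^2(h+x)}\Big\rangle, \tag{4}$$
$$\theta\int\frac{\rho(d\lambda)}{(\lambda+y)^2}=\frac A{1-A},\qquad \int\frac{\rho(d\lambda)}{(\lambda+y)^3}=\frac{\langle(h+x)^{-3}\rangle}{(1-A)^3}. \tag{5}$$
The spin glass susceptibility is therefore $\chi_{SG}=\theta\int\lambda^{-2}d\rho=(1-\Lambda)/\Lambda$.

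Finally, for $z<0$ we have $\theta\int\log(\lambda-z)\,d\rho=\theta\int\log(\mu-u)\,d\nu+G^2/2$. Indeed both sides have derivative $-G$, and their difference vanishes at $-\infty$. Letting $z\uparrow0$ gives
$$\Phi:=(m-1)\int\log\lambda\,d\rho=(m-1)\langle\log h\rangle+\frac m2\chi^2. \tag{6}$$

### 1.3 The delocalisation transition

Let $\mathcal N(\lambda)=\rho([0,\lambda])$. Let $w_i$ be $N$ times the mean of $|\psi_i|^2$ over the normalised eigenvectors $\psi$ with eigenvalue at most $\lambda$. The site average of $w_i$ is one. The *condensate*
$$\mathcal C=\lim_{K\to\infty}\ \lim_{\lambda\downarrow0}\ \lim_{N\to\infty}\frac1N\sum_i(w_i-K)_+$$
is the share of the soft modes carried by a vanishing fraction of the spins.

**Theorem.** *Every reachable minimum satisfies*
$$\mathcal C=\Lambda=\begin{cases}\dfrac{H^2-H_c^2}{H^2+1/m},&H\ge H_c,\\[2mm]0,&H<H_c.\end{cases}$$
*More precisely:*

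*(a) If $H\ge H_c$, then $h$ is distributed as the norm of a centred Gaussian vector with covariance $(H^2+1/m)I$.*

*(b) If $H<H_c$, then $\chi_{SG}=\infty$. Moreover, let $p\in(2,5/2)$ satisfy*
$$(m-1)\pi\cot(\pi p)>2^p/p. \tag{7}$$
*There are $c,C>0$, depending on $\nu$ and $p$, such that for small $\lambda$*
$$c\,\lambda^{p/(p-1)}\le\mathcal N(\lambda)\le C\lambda^{3/2}.$$

*(c) There is an absolute constant $m_0$ such that, if $m\ge m_0$ and $H<H_c$, then $B:=\theta\langle h^{-3}\rangle\le128$ and*
$$\mathcal N(\lambda)\sim\frac{2}{3\pi\theta\sqrt B}\,\lambda^{3/2}\qquad(\lambda\downarrow0).$$

One may take $p=7/3$ for all $m\ge3$ and $p=9/4$ for $m=2$. The exponents in the lower bound are then $7/4$ and $9/5$. Part (a) is the distribution predicted in [1,2], and we include it to locate the transition. Parts (b) and (c) are the main results.

## 2. Complexity of correlated minima

Define
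$$q_N=\frac1N\mathbb E\sum_iS_i^1\cdot S_i^2,\qquad Y_N=\frac1{mN}\mathbb E\sum_i\mu_i^1(1-S_i^1\cdot S_i^2),\qquad r_N^2=\frac{1-q_N}m,$$
$$\sigma_N^2=r_N^2+t\Big(H^2+\frac{q_N}m\Big),\qquad s_N=\frac{Y_N}{\sigma_N^2+r_N^2}-\chi .$$
Here $\sigma_N$ measures how much the fields differ between replicas, and $s_N$ is a shift of the Onsager reaction.

The replicas are independent given $\mathbf x_0$, so $q_N\ge0$. Hence $\sigma_N^2\ge\max(r_N^2,t/m)$. The Ornstein–Uhlenbeck semigroup is continuous on $L^2$, so $\sigma_N$ is continuous in $t\in[0,1]$ and $s_N$ in $t\in(0,1]$. At $t=0$ we have $\sigma_N=0$. At $t=1$, (A1) gives $q_N=0$ and $\sigma_N^2=\sigma_1^2:=H^2+1/m$.

Call $(\sigma,s)$, with $\sigma>0$, *attained* if it is a subsequential limit of $(\sigma_N(t_N),s_N(t_N))$ for some $t_N$.

**Proposition 2.** *Let $(\sigma,s)$ be attained and $\tau\ge0$. Let $W\ge0$ be lower semicontinuous on $(0,\infty)$ and bounded by a polynomial. Put $X=((h-s)S,\tau S)\in\mathbb R^{2m}$ and*
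$$I(X_0)=\int_0^\infty dh\int_{|S|=1}dS\ \frac{W(h)}{(2\pi\sigma^2)^{m/2}}\,e^{-|X-X_0|^2/2\sigma^2}.$$
*Then*
$$\Big\langle\log\frac{W(h)}{h^{m-1}}+(m-1)\frac sh\Big\rangle+\frac m2(s^2-\tau^2)\le\log\sup_{X_0}I(X_0). \tag{8}$$
*If $t_N=1$ and $\tau=0$, the supremum may be replaced by $I(0)$.*

**Proof.** Extend $W$ by zero to $h\le0$. It is an increasing limit of bounded continuous functions $W_j\ge0$. Adding a constant $\epsilon$ to $W_j$ on all of $\mathbb R$ changes $I$ by $O(\epsilon)$, uniformly in $X_0$. By monotone convergence it suffices to treat $W$ defined on $\mathbb R$ with $\log W$ bounded and continuous.

Pass to a subsequence along which $t_N,q_N,r_N,Y_N$ and $N^{-1}\mathbb E\sum_i\mu_i$ converge. Put $g=\chi+s$, so that
$$Y-gr^2=g\sigma^2. \tag{9}$$

Fix the number $n$ of replicas and a tolerance $\eta>0$. From now on $S^a$ and $\mu^a$ are independent integration variables. Let $\mathcal D$ be the set where $\|\mu^a\|^2\le CN$ and the relations
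$$\frac1N\sum_iS_i^aS_i^{a'\mathsf T}=\Big(\frac qm+r^2\delta_{aa'}\Big)I,\qquad \frac1N\sum_i\mu_i^aS_i^aS_i^{a'\mathsf T}=(Y_0+Y\delta_{aa'})I,$$
$$\frac1N\sum_i\log W(\mu_i^a-\chi)=\langle\log W\rangle$$
hold within $\eta$. For a suitable constant $Y_0$, the outputs of the protocol satisfy them within $o(1)$. Indeed (A1) makes the expected matrices scalar, and (A2), with a truncation of $\mu_i$, gives concentration.

Let $\varphi_\epsilon$ be the density of $N(0,\epsilon^2I_{mN})$, with $\epsilon\le\eta$. Consider the smoothed number of stationary points
$$Z=\int_{\mathcal D}\prod_{a=1}^n\varphi_\epsilon(\mathcal T^a)\,dS^a\,d\mu^a,\qquad \mathcal T_i^a=\mu_i^aS_i^a-(J^aS^a)_i-b_i^a .$$

*Lower bound.* Consider one output. On the $o(N)$ sites where $|P_if_i|>1$, replace $(S_i,\mu_i)$ by $(f_i/|f_i|,|f_i|)$. The new point has $\|\mathcal T\|=o(\sqrt N)$ and the same limiting empirical averages. Let $M$ be its matrix (1).

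Fix $\delta\in(0,1)$. Around this point use coordinates $\xi=(\xi^\perp,\xi^\parallel)\in\mathbb R^{(m-1)N}\times\mathbb R^N$ defined by
$$v=\epsilon(|M|+\delta)^{-1}\xi^\perp,\qquad S_i'=\frac{S_i+v_i}{|S_i+v_i|},\qquad \mu_i'=\mu_i+S_i\cdot(Jv)_i+\epsilon\xi_i^\parallel .$$
The volume element is $\epsilon^{mN}\det(|M|+\delta)^{-1}\prod_i(1+|v_i|^2)^{-m/2}\,d\xi$.

The linear variation of $\mathcal T$ has transverse part $Mv$ and longitudinal part $\epsilon\xi^\parallel$. Its norm is at most $\epsilon\|\xi\|$. If $\xi$ is standard Gaussian, each $v_i$ and each $\mu_i'-\mu_i$ is Gaussian with variance $O(\epsilon^2/\delta^2)$. Since $\sum_i\mu_i^2\le CN$, the nonlinear remainder has expected squared norm $O(\epsilon^4\delta^{-4}N)$.

So for small $\epsilon$, on a set of $\xi$ of Gaussian measure at least $1/2$,
$$\|\xi\|\le C\sqrt N,\qquad \|\mathcal T\|/\epsilon\le\|\xi\|+C\epsilon\delta^{-2}\sqrt N,$$
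and the perturbed replicas stay in $\mathcal D$. Each replica therefore contributes to $Z$ a factor at least
$$\tfrac12\det(|M|+\delta)^{-1}e^{-C\epsilon\delta^{-2}N}.$$

By Lemma 1 and $\operatorname{tr}M^2\le CN$, the quantity $N^{-1}\log\det(|M|+\delta)$ tends to $(m-1)\int\log(\lambda+\delta)\,d\rho$. Choose $\delta$ small and then $\epsilon$ small. With probability tending to one,
$$Z\ge e^{-nN(\Phi+\eta)}. \tag{10}$$

*Upper bound.* At fixed spins, $\mathbb E\prod_a\varphi_\epsilon(\mathcal T^a)$ is a centred Gaussian density evaluated at $\mathsf y=(\mu_i^aS_i^a)$. Its covariance $\Gamma$ is given by
$$\mathsf v\cdot\Gamma\mathsf v=\sum_{a,a'}c_{aa'}\Big[\Big(H^2+\frac qm+r^2\delta_{aa'}\Big)\mathsf v^a\cdot\mathsf v^{a'}+N\operatorname{tr}\big(V^{aa'}V^{a'a}\big)\Big]+O(\eta)\|\mathsf v\|^2 .$$
Here $c_{aa}=1$, $c_{aa'}=1-t$ for $a\ne a'$, and $V^{aa'}=N^{-1}\sum_i\mathsf v_i^aS_i^{a'\mathsf T}$. Constants in $O(\eta)$ may depend on $n$.

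The coefficient of $\mathsf v^a\cdot\mathsf v^{a'}$ is $\sigma^2\delta_{aa'}$ plus a nonnegative constant. The trace term has rank at most $(nm)^2$, and $\Gamma\succeq\epsilon^2$. Hence
$$\log\det\Gamma\ge nmN\log\sigma^2-O(\eta)N .$$

For the exponent we use $-\frac12\mathsf y\cdot\Gamma^{-1}\mathsf y\le-\mathsf v\cdot\mathsf y+\frac12\mathsf v\cdot\Gamma\mathsf v$, with
$$z_i^a=(\mu_i^a-g)S_i^a,\qquad \mathsf v^a=\sigma^{-2}(z^a-\bar z).$$
A bar denotes the mean over replicas. By (9), $V^{aa'}=g(\delta_{aa'}-1/n)I+O(\eta)$. Up to $O(\eta)N$ we therefore have
$$\mathsf v\cdot\Gamma\mathsf v\le\sigma^{-2}\sum_a\|z^a-\bar z\|^2+(n-1)Nmg^2=\mathsf v\cdot\mathsf y .$$

On $\mathcal D$ we also have $\sum_a\|S^a-\bar S\|^2\le nNm\sigma^2+O(\eta)N$, because $r\le\sigma$. Put $X^a=(z^a,\tau S^a)$. The Gaussian density is then at most
$$(2\pi\sigma^2)^{-nmN/2}\exp\Big[-\sum_a\frac{\|X^a-\bar X\|^2}{2\sigma^2}+\frac{Nm}2\big(n\tau^2-(n-1)g^2\big)+O(\eta)N\Big].$$

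Insert the factor $\prod_{a,i}W(\mu_i^a-\chi)\,e^{-nN(\langle\log W\rangle-\eta)}$, which is at least one on $\mathcal D$. The vector $\bar X$ lies in a ball of radius $C\sqrt N$, which is covered by $(Cn)^{2mN}$ balls of radius $\sqrt N/n$. Replacing $\bar X$ by the centre of its ball changes the exponent by at most $N/(2n\sigma^2)$. For each centre, drop the constraints. The integral then factorises over sites and replicas.

Compare the resulting bound on $\mathbb EZ$ with (10), and let $N\to\infty$ and $\eta\to0$:
$$-n\Phi\le-n\langle\log W\rangle+\frac m2\big(n\tau^2-(n-1)g^2\big)+n\log\sup I+O(\log n).$$
Divide by $n$ and let $n\to\infty$. By (3) and (6), this is (8).

If $t_N=1$, then $q=Y_0=0$. Take $n=1$ and $\mathsf v=z/\sigma^2$. Then $V^{11}=gI+O(\eta)$, and the same computation gives (8) with centre $X_0=0$. ∎

## 3. The distribution of cavity fields

We first show that **every attained pair has $s\ge0$.** Suppose $s<0$, and take $\tau=0$ and $W=(h-s)^{m-1}$. This is the Jacobian of the injective map $(h,S)\mapsto(h-s)S$, so $I\le1$. Since $\log(1+a)-a>-a^2/2$ for $a>0$, the left side of (8) exceeds $m\Lambda s^2/2\ge0$. This is a contradiction.

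### 3.1 The paramagnetic phase

Let $(\sigma_1,s_1)$ be attained with $t_N=1$, and put $\beta=s_1/\sigma_1\ge0$. Let $\mathbb E_0$ denote the average over $a>0$ with density proportional to $e^{-V(a)}$, where
$$V(a)=\frac{a^2}2-(m-1)\log a .$$
This is the law of the norm of a standard Gaussian vector.

For bounded continuous $F$, take $\tau=0$ and $W=h^{m-1}e^{-(m-1)s_1/h+F(h)}$. Proposition 2 gives
$$\langle F\rangle+\frac{\beta^2}2(2+mH^2)\le\log\mathbb E_0\,e^{\beta V'(a)+F(\sigma_1a)}. \tag{11}$$

Suppose $s_1=0$. Replace $F$ by $\pm\epsilon F$ and let $\epsilon\to0$. It follows that $h$ has the law of $\sigma_1a$. Since $\mathbb E_0a^{-2}=1/(m-2)$, equation (3) gives $\Lambda=(H^2-H_c^2)/(H^2+1/m)$. But $\Lambda\ge0$. Therefore
$$H<H_c\quad\Longrightarrow\quad s_1>0. \tag{12}$$
For $m=2$ this holds at every field, because $\mathbb E_0a^{-2}=\infty$.

Now let $H\ge H_c$ and $\mathcal L(\beta)=\log\mathbb E_0e^{\beta V'}$. We have $\mathcal L(0)=\mathcal L'(0)=0$. The Brascamp–Lieb inequality [14] states that $\operatorname{Var}F\le\mathbb E[F'^2/U'']$ under a density proportional to $e^{-U}$ with $U''>0$.

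Apply it with $U=V-\beta V'$, writing $\mathbb E_\beta$ for the corresponding average. Since $V'''<0$, we have $U''\ge V''$. For $\beta>0$,
$$\mathcal L''(\beta)\le\mathbb E_\beta V''<\mathbb E_0V''=2+mH_c^2 .$$
The strict inequality holds because $V''$ decreases while the tilt $e^{\beta V'}$ increases. Thus (11) with $F=0$ excludes $\beta>0$. Hence $s_1=0$, which proves (a).

### 3.2 The spin glass phase

Let $H<H_c$. We show that $s$ passes through every value between $0$ and $s_1$, and then use (8) at all these values.

**Close replicas.** Take $\tau=s$ and $W=\varrho^{m-1}$, where $\varrho^2=(h-s)^2+s^2$. Then (8) becomes
$$(m-1)\langle k(s/h)\rangle\le\log\sup I,\qquad k(a)=a+\tfrac12\log(1-2a+2a^2). \tag{13}$$
Since $k'(a)=2a^2/(1-2a+2a^2)$, the function $k$ is positive and increasing for $a>0$. Also $k(1)=1$, and $k(a)\ge2a^3/3$ on $[0,1]$.

The right side of (13) depends only on $s/\sigma$. By Lemma 3 of Appendix B, its upper limit as $s/\sigma\to\infty$ is at most zero. Therefore attained pairs have $s\to0$ uniformly as $\sigma\to0$.

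Fix $s\in(0,s_1)$, which is possible by (12). Choose $\sigma_0\in(0,\sigma_1)$ so small that every attained pair $(\sigma_0,s')$ has $s'<s$. Let $t_N^0$ be the last value of $t$ at which $\sigma_N=\sigma_0$. Along a subsequence, $s_N(t_N^0)<s<s_N(1)$. By continuity $s_N(t_N)=s$ for some $t_N>t_N^0$, and there $\sigma_N\ge\sigma_0$. Hence every $s\in(0,s_1)$ belongs to an attained pair.

**A constraint at every scale.** Take $\tau=0$ and $W=|h-s|^{m-1}\min(1,h/2s)$. For $h<2s$, the map $(h,S)\mapsto(h-s)S$ identifies $(h,S)$ with $(2s-h,-S)$. The factors $h/2s$ at these two points add up to one, so $I\le1$. By (3) and (8),
$$\langle\kappa(s/h)\rangle+\frac m2\Lambda s^2\le0\qquad(0<s<s_1), \tag{14}$$
where
$$\kappa(a)=(m-1)\Big(\log|1-a|+a+\frac{a^2}2\Big)-\log_+(2a).$$

For $2<p<3$ put $\mathcal K(a)=\int_a^\infty\kappa(v)\,v^{-p-1}dv$. Integrate by parts and use $\mathrm{PV}\!\int_0^\infty v^{2-p}(1-v)^{-1}dv=-\pi\cot\pi p$. This gives
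$$\mathcal K(0)=\frac1p\Big[(m-1)\pi\cot\pi p-\frac{2^p}p\Big],$$
which is positive under (7).

The function $\kappa$ is negative on $(0,1)$, and increases from $-\infty$ to $+\infty$ on $(1,\infty)$. Thus $\mathcal K$ first increases and then decreases to zero. It follows that $0\le\mathcal K(a)\le Ca^{2-p}$.

Multiply (14) by $s^{-p-1}$ and integrate over $(\epsilon,s_1)$. Fubini's theorem applies because $\langle h^{-2}\rangle<\infty$. We get
$$\langle h^{-p}\mathcal K(\epsilon/h)\rangle+\frac m2\Lambda\int_\epsilon^{s_1}s^{1-p}ds\le\langle h^{-p}\mathcal K(s_1/h)\rangle\le Cs_1^{2-p}\langle h^{-2}\rangle .$$
Both terms on the left are nonnegative, and the integral diverges as $\epsilon\to0$. With Fatou's lemma we conclude that
$$\Lambda=0,\qquad\langle h^{-p}\rangle<\infty. \tag{15}$$

We need one more consequence of (14). The function $\int_1^2\kappa(va)\,dv$ is at least $ca^2$ for $a$ above some $a_0$, and at least $-Ca^3$ for $a\le a_0$. Averaging (14) over $s\in[x,2x]$ gives, for $2x<s_1$,
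$$\langle h^{-2}\mathbf 1_{h\le x/a_0}\rangle\le Cx\,\langle h^{-3}\mathbf 1_{h>x/a_0}\rangle .$$
Splitting the next average at $h=x/a_0$, we obtain
$$\Big\langle\frac1{h^2(h+x)}\Big\rangle\le C\,\langle(h+x)^{-3}\rangle. \tag{16}$$

### 3.3 Spins with many components

By continuity, every $\sigma\in(0,\sigma_1]$ belongs to an attained pair $(\sigma,s)$. Put $R=\sigma\sqrt m/4$ and
$$\phi(h)=\frac m4\,\mathbf 1_{h<R}-\frac m{24}\Big(\frac Rh\Big)^4\mathbf 1_{h\ge R}. \tag{17}$$
Take $\tau=s$ and
$$W=h^{m-1}e^{-(m-1)s/h+\phi}=\varrho^{m-1}e^{\phi-(m-1)k(s/h)} .$$
Lemma 4 of Appendix B shows that $I\le1$ for $m\ge m_0$, whatever the value of $s\ge0$. Thus (8) reads $\langle\phi\rangle\le0$. With $R_1=\sigma_1\sqrt m/4\ge1/4$, this says
$$\langle\mathbf 1_{h<R}\rangle\le\frac{R^4}6\langle h^{-4}\mathbf 1_{h\ge R}\rangle\qquad(0<R\le R_1).$$

Multiply by $R^{-4}$ and integrate over $(\epsilon,R_1)$:
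$$\frac13\Big(\langle\max(h,\epsilon)^{-3}\rangle-R_1^{-3}\Big)\le\frac16\langle\max(h,\epsilon)^{-3}\rangle .$$
Letting $\epsilon\to0$ gives
$$\langle h^{-3}\rangle\le2R_1^{-3}\le128. \tag{18}$$

## 4. Linear excitations of inherent structures

### 4.1 The spectral density

Let $H<H_c$. By (15), $\Lambda=0$ and so $\chi_{SG}=\infty$. Since $1-A=\theta\langle h^{-2}-(h+x)^{-2}\rangle$, equation (4) gives
$$y/x\le1-A\le2y/x .$$
For small $y$, the same equation and the bound $x/(h+x)\le(x/h)^{p-2}$ give
$$cx^2\le y\le\theta\langle h^{-p}\rangle\,x^{p-1}. \tag{19}$$

From (5) and (16),
$$\int\frac{d\rho}{(\lambda+y)^2}\le\frac{Cx}y,\qquad\int\frac{d\rho}{(\lambda+y)^3}\ge\frac{cx}{y^2}.$$
The first inequality gives $\mathcal N(y)\le4Cxy$. It also shows that the range $\lambda>Ky$ contributes at most $Cx/(Ky^2)$ to the second integral. For a large constant $K$ we therefore have $\mathcal N(Ky)\ge cxy/2$. Inserting (19) proves (b).

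If $B<\infty$, then $y\sim Bx^2$ and $1-A\sim2Bx$. Hence
$$\int\frac{d\rho}{(\lambda+y)^2}\sim\frac1{2\theta\sqrt{By}} .$$
By Karamata's Tauberian theorem [15], the behaviour $\int(\lambda+y)^{-2}d\rho\sim a\,y^{-1/2}$ as $y\downarrow0$ implies $\mathcal N(\lambda)\sim\frac{4a}{3\pi}\lambda^{3/2}$. Together with (18), this proves (c).

### 4.2 Eigenvectors

In both phases $\mathcal N(\lambda)>0$ for every $\lambda>0$. Below $H_c$ this follows from (b). For $H\ge H_c$, the measure $\nu$ has positive density on $(\chi,\infty)$, so Biane's bound prevents $u(\lambda)$ from being real for $\lambda>0$.

Where $\rho(\lambda)>0$, the measure $\rho_\mu$ has density $\theta\rho(\lambda)/|\mu-u(\lambda)|^2$. The $\nu$-average of these densities is $\rho(\lambda)$, so they account for all of $\rho_\mu$ for almost every $\mu$. By Lemma 1, the empirical law of the $w_i$ tends to the law of
$$w_\lambda(h)=\frac1{\mathcal N(\lambda)}\int_0^\lambda\frac{\theta\,\rho(d\lambda')}{|\chi+h-u(\lambda')|^2},\qquad\langle w_\lambda\rangle=1 .$$

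As $\lambda\downarrow0$ we have $w_\lambda(h)\to\theta/h^2$. By bounded convergence,
$$\langle(w_\lambda-K)_+\rangle=1-\langle\min(w_\lambda,K)\rangle\to1-\langle\min(\theta/h^2,K)\rangle .$$
Letting $K\to\infty$ gives $\mathcal C=\Lambda$. This completes the proof of the Theorem. ∎

When $\mathcal C=0$, the mean inverse participation ratio $\sum_i|\psi_i|^4$ of the soft modes also vanishes, in the limit $N\to\infty$ followed by $\lambda\downarrow0$. To see this, choose for each mode a site of maximal weight. The ratio is at most the weight on that site. The chosen sites form a fraction at most $(m-1)\mathcal N(\lambda)+o(1)$ of the system. The mean ratio is thus at most
$$K(m-1)\mathcal N(\lambda)+\frac1N\sum_i(w_i-K)_++o(1).$$

## 5. Conclusions and Perspectives

For reachable minima, the replicon and the condensate depend only on $m$ and $H$. Both vanish exactly on $H\le H_c$. In the spin glass phase the pseudo-gap closes: for $m\ge3$ the density of states lies, in the integrated sense, between $\omega^{5/2}$ and $\omega^2$, where $\omega=\sqrt\lambda$ is the frequency. For large $m$ it obeys the $\omega^2$ law conjectured in [1,2].

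Several questions remain open.

- We have not computed $m_0$, and we have not determined the exact exponent for XY or Heisenberg spins. By Section 4.1, the $\omega^2$ law holds whenever $\langle h^{-3}\rangle$ is finite.
- The limit $N\to\infty$ is taken first, so we obtain no information on the single lowest eigenvector.
- We have not verified (A2) for the sequential alignment rule simulated in [1], whose update is discontinuous at zero local field.
- We make no claim about the exact ground state below $H_c$, for which (A2) may fail.

## Appendix A. The resolvent at an arbitrary configuration

We prove Lemma 1. The use of a net to make a spectral estimate uniform follows [12].

Fix $z$ with $|\operatorname{Im}z|\ge3$. Let $\mathcal G=P(M-z)^{-1}P$ and $\bar{\mathcal G}=N^{-1}\sum_i\mathcal G_{ii}$. First take $(S,\mu)$ deterministic.

For matrices $T_i$ of norm at most one, $N^{-1}\sum_i\operatorname{tr}(T_i\mathcal G_{ii})$ is $C/N$-Lipschitz in the standard Gaussian variables defining $J$. A fixed deviation from its mean therefore has probability at most $2e^{-cN^2}$.

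Gaussian integration by parts in the identity $(\mu_i-z)\mathcal G_{ii}-P_i\sum_jJ_{ij}\mathcal G_{ji}=P_i$ gives
$$P_i\big(\mu_i-z-\mathbb E\bar{\mathcal G}\big)P_i\ \mathbb E\mathcal G_{ii}=P_i+O(1/N).$$
Solving for $\mathbb E\mathcal G_{ii}$ and averaging over $i$ gives a fixed-point equation for $\mathbb E\bar{\mathcal G}$. It is a contraction on matrices of norm at most $1/2$. For the limiting empirical law its solution is $G(z)I$, because the average of $P_i$ is $\theta I$. Hence
$$\mathbb E\mathcal G_{ii}=\frac{P_i}{\mu_i-u(z)}+o(1).$$

We now remove the assumption that $(S,\mu)$ is deterministic. Clipping the $\mu_i$ to $[-K,K]$ changes $M$ by a matrix whose rank is a small fraction of $N$ when $K$ is large. After clipping, and when $\|J\|\le3$, the statistic above is Lipschitz in $(S,\mu,T)$ for the supremum norm. A net for these variables has $e^{O(N)}$ points, so the estimate holds for all of them simultaneously.

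Optimising over scalar $T_i$ proves the lemma for $F(\lambda)=1/(\lambda-z)$. Linear combinations of these functions are dense among continuous functions vanishing at infinity. ∎

## Appendix B. The single-site integral for $\tau=s$

By scaling set $\sigma=1$. Identify $\mathbb R^{2m}$ with $\mathbb C^m$, so that $X=\zeta S$ with $\zeta=h-s+is$. Then $\varrho=|\zeta|\ge\max(s,h/\sqrt2)$. Define the measure
$$dQ=(2\pi)^{-m/2}\varrho^{m-1}e^{-|X-X_0|^2/2}\,dh\,dS .$$
Let $\zeta_0S_0$, with $\zeta_0=\zeta(h_0)$ and $h_0\ge0$, be a point of the surface $\{X\}$ nearest to $X_0$. Put $\varrho_0=|\zeta_0|$ and $D=|X-\zeta_0S_0|$. All constants in this appendix are independent of $m$, $s$ and $X_0$.

**Lemma 3.**

1. *The total mass of $Q$ is at most $Cm$.*
2. *$Q(D\ge d)\le C^me^{-d^2/32}$.*
3. *If $\varrho_0\ge C\sqrt m$, then $Q(D\le\varrho_0/100)\le\exp(Cm^2s^2/\varrho_0^4)$.*

Since $\varrho_0\ge s$, parts 2 and 3 bound the total mass by $1+o(1)$ as $s\to\infty$ at fixed $m$, uniformly in $X_0$.

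**Proof.** We have $D\le2|X-X_0|$ and
$$D\ge\min(|\zeta-\zeta_0|,|\zeta+\zeta_0|)\ge|h-h_0|/\sqrt2 .$$

Let $\varphi$ be an isotropic Gaussian density on $\mathbb R^m$, with any centre and variance at least one. The divergence theorem gives
$$\int_{|z|=\varrho}\varphi=-\int_{|z|>\varrho}\operatorname{div}\Big(\varphi\frac z{|z|}\Big)\le\int|\nabla\varphi|\le\sqrt m .$$
At fixed $h$, the point $X$ runs over a sphere of radius $\varrho$ in the real subspace $\zeta\mathbb R^m$. Project $X_0$ onto that subspace. For any set $E$ and $0<\epsilon\le1/2$ we obtain
$$Q(E)\le\sqrt m\,(1-\epsilon)^{-m/2}\int dh\sup_{S:(h,S)\in E}e^{-\epsilon D^2/8}.$$
The choices $\epsilon=1/m$ and $\epsilon=1/2$ give parts 1 and 2.

For part 3, write $S=S_0\cos\vartheta+S_\perp$. Project $X$ orthogonally onto $\mathbb RS_0\oplus\zeta_0S_0^\perp$. The image is $((h-s)\cos\vartheta,\ \ell S_\perp)$, where $\ell=\operatorname{Re}(\zeta\bar\zeta_0)/\varrho_0$. The function $\ell(h)$ is affine and satisfies
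$$\ell-(h-s)\ell'=\frac{s^2}{\varrho_0},\qquad\varrho^2-\ell^2=\frac{s^2(h-h_0)^2}{\varrho_0^2}.$$
Also $|\ell-\varrho_0|\le\sqrt2D$ and $|S-S_0|\le3D/\varrho_0$.

At fixed $v=\ell S_\perp$, the $h$-derivative of the first coordinate is
$$\frac1{\cos\vartheta}\Big(1-\frac{s^2\sin^2\vartheta}{\varrho_0\ell}\Big).$$
It is positive on the region $|h-h_0|\le\varrho_0/50$, $|v|\le\varrho_0/25$, $\cos\vartheta>0$, which contains $\{D\le\varrho_0/100\}$. The projection is therefore injective there, with Jacobian
$$\mathcal J=\ell^{m-1}\Big(1-\frac{s^2\sin^2\vartheta}{\varrho_0\ell}\Big).$$

On $\{D\le\varrho_0/100\}$ these formulas give $\varrho^{m-1}\le\mathcal J\,e^{\epsilon|X-X_0|^2/2}$, with $\epsilon=C'ms^2/\varrho_0^4\le1/2$. Projection decreases distances. Changing variables bounds the mass by $(1-\epsilon)^{-m/2}\le e^{m\epsilon}$. ∎

**Lemma 4.** *Let $U=\phi(h)-(m-1)k(s/h)$, with $\phi$ given by (17) and $R=\sqrt m/4$. For $m\ge m_0$ we have $\int e^U\,dQ\le1$ for all $s\ge0$ and all $X_0$.*

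**Proof.** We always have $U\le m/4$. If $h\le s$ and $m\ge4$, then $U\le-m/2$. Fix a large constant $L$.

*Case $\varrho_0\le L\sqrt m$.* By part 2 of Lemma 3, the region $D\ge L\sqrt m$ contributes $o(1)$ as $m\to\infty$. Elsewhere $h\le3L\sqrt m$. If $h\ge R$ or $s\ge R$, then $U\le-c(L)m$, and part 1 gives a contribution $o(1)$.

If $h<R$ and $s<R$, then $\varrho\le\sqrt2R$. The unit sphere has area at most $m(2\pi e/m)^{m/2}$. This region therefore contributes at most $m\,e^{m/4}(e/8)^{m/2}=o(1)$.

*Case $\varrho_0>L\sqrt m$.* Put $a=\frac m{768}(R/\varrho_0)^4$. On the region $D\le\varrho_0/100$ we have $h\le2\varrho_0$, so
$$(m-1)k(s/h)\ge\frac{ms^3}{24\varrho_0^3}.$$
If $h\ge R$, then $\phi\le-2a$. Maximising over $s$ gives
$$U+\frac{Cm^2s^2}{\varrho_0^4}\le-2a+\frac{C'm^4}{\varrho_0^6}\le-a,$$
provided $L$ is large. If $h<R$, then $\varrho\ge0.99\varrho_0$ forces $s\ge h$. The left side is then at most $-m/2+Cm/L^2\le-a$.

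By part 3 this region contributes at most $e^{-a}$. By part 2 its complement contributes at most $e^{-c\varrho_0^2}$. For large $m$ this is less than $\frac12\min(a,1)\le1-e^{-a}$, uniformly in $\varrho_0>L\sqrt m$. ∎

## Appendix C. Minimisation of the energy

**A criterion for (A2).** Measure distances between inputs in the underlying standard Gaussian coordinates. Suppose that, on events of probability arbitrarily close to one, inputs at distance $O(1)$ give outputs at distance $o(\sqrt N)$, uniformly. The local fields then also differ by $o(\sqrt N)$, and the averages in (A2) differ by $o(1)$.

By Gaussian isoperimetry, two sets whose probabilities are bounded below lie at bounded distance. So these averages cannot take separated values on two such sets. This proves (A2), uniformly in $t$.

The criterion holds for the initial condition $S_i=\omega_i/|\omega_i|$, on the event $\sum_i|\omega_i|^{-1}\le CN$. It is preserved by any parallel update that is a continuous function of $(S_i,f_i)$ and of fresh noise, since $\sum_i|f_i|^2\le CN$.

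We now construct a reachable minimum from two kinds of steps.

**Descent.** Let $a_i=3+|f_i|$ and $\ell_i=|f_i+a_iS_i|\ge3$. Update all spins to
$$S_i'=\frac{f_i+a_iS_i}{\ell_i}.$$
With $d=S'-S$ we have $f_i\cdot d_i=\frac12(\ell_i+a_i)|d_i|^2$ and $|P_if_i|\le\ell_i|d_i|$. Using $\|J\|\le3$ and Cauchy–Schwarz,
$$\mathcal H(S')-\mathcal H(S)\le-\frac12\sum_i\ell_i|d_i|^2\le-cN\Big(\frac1N\sum_i|P_if_i|\Big)^2 .$$

**Kick.** This step follows the Hessian descent of [12]. Suppose $M$ has on average at least $\epsilon N$ eigenvalues below $-\epsilon$. Let $M_K$ be $M$ with the $\mu_i$ clipped to $[-K,K]$. The difference has rank $O(N/K^2)$.

Choose a polynomial $\Pi$ such that, on $[-K-3,K+3]$, we have $\Pi^2\le1$ everywhere, $\Pi^2\ge1/2$ below $-\epsilon$ and $\Pi^2\le K^{-2}$ above $0$. With fresh noise $\omega'$, put
$$\psi=\Pi(M_K)P\omega',\qquad S_i'=\frac{S_i+\eta\psi_i}{|S_i+\eta\psi_i|}.$$
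With $d=S'-S$, the energy change is exactly
$$-\sum_iP_if_i\cdot d_i+\frac12\,d\cdot(\mu-J)d .$$
The first term is odd in $\psi$ and has mean zero. The mean of the second is at most
$$\frac{\eta^2N}2\Big(-\frac{\epsilon^2}2+\frac CK\Big)+C\eta^3N .$$
For large $K$ and small $\eta$, the mean energy decreases by at least $c(\epsilon)N$.

Every intermediate vector in the computation of $\psi$ is conditionally Gaussian with bounded covariance. Its empirical fourth moment is thus bounded with probability arbitrarily close to one. On that event, changing the bounded coefficients of $M_K$ by $o(1)$ on all but $o(N)$ sites changes these vectors by $o(\sqrt N)$. The kick therefore preserves the criterion for (A2).

**The protocol.** Fix $\epsilon>0$ and start from the random initial condition. Apply a descent step if $\mathbb E\sum_i|P_if_i|\ge\epsilon N$. Otherwise apply a kick if its hypothesis holds, and stop if it does not. This schedule is deterministic, because it depends only on expectations.

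Each step lowers the mean energy by at least $c(\epsilon)N$, and the mean energy is at least $-CN$. The procedure therefore stops after a number of steps bounded independently of $N$. It satisfies (A1) and (A2). Letting $\epsilon=\epsilon_N\to0$ slowly enough preserves these conditions and gives (A3). ∎
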